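\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\Qbar}{{\overline{\QQ}}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ld}{\langle}
\newcommand{\rd}{\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\jac}{jac}
\DeclareMathOperator{\tr}{tr}
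\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{On a problem of Ekedahl and Serre over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that Vojta's conjecture implies a bound, depending only on $d$, for the genus of a curve over a number field of degree $d$ whose jacobian is isogenous over that field to a product of elliptic curves. Nothing is assumed about the heights, the reductions or the Galois images of the factors. Unconditionally, we bound the genus by a polynomial in the denominators of certain idempotents of the group algebra of the Galois group.
\end{abstract}

\def\abstractname{R\'esum\'e (version fran\c caise)}
\begin{abstract}
Nous montrons que la conjecture de Vojta entra\^\i ne une borne, ne d\'ependant que de $d$, pour le genre d'une courbe sur un corps de nombres de degr\'e $d$ dont la jacobienne est isog\`ene sur ce corps \`a un produit de courbes elliptiques. Sans conjecture, nous majorons le genre par un polyn\^ome en les d\'enominateurs de certains idempotents de l'alg\`ebre du groupe de Galois.
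\end{abstract}

\bigskip\noindent
This article is about the limits of a familiar phenomenon: the splitting of a jacobian, up to isogeny, into small factors. Our aim is to deduce from Vojta's conjecture that, over number fields of bounded degree, a jacobian of large dimension never splits into elliptic curves.

Curves are smooth, projective and geometrically connected. Number fields are subfields of $\Qbar\subset\CC$, and $G_k:=\Gal(\Qbar/k)$. For a number field $k$ we put $\delta(k):=\log|{\rm disc}\,k|/[k:\QQ]$. The \emph{weight} of a finite set $S$ of primes of $k$ is $w(S):=\sum_{\q\in S}\log {\rm N}\q/[k:\QQ]$. Heights are absolute and logarithmic. The jacobian of a curve over $K$ is \emph{completely decomposable over $K$} if it is $K$-isogenous to a product of elliptic curves over~$K$.

We begin with the problem. A finite group acting on a curve cuts its jacobian into pieces. This is the mechanism behind the relations of Kani and Rosen \cite{KR}, and behind Chen's isogeny \cite{Chen} in the treatment of de~Smit and Edixhoven~\cite{dSE}. Using modular curves and coverings, Ekedahl and Serre \cite{ES} found completely decomposable jacobians in many genera up to $1297$, and asked whether the genus of such a curve over $\CC$ is bounded. More examples are in \cite{PR} and~\cite{PS}. Over a fixed finite field the genus is bounded \cite{Serre}, by $26$ in the case of $\FF_2$~\cite{EHR}. Over a number field, this gives a bound for the curves with good reduction at a given prime. Bounds under other extra hypotheses, for instance on the degree of the isogeny or on the reductions of the curve, are due to Chen, Lu and Zuo \cite{CLZ} and to Park~\cite{Park}. Park asks \cite[Question~1.2]{Park} whether the genus is bounded over a fixed number field when the jacobian is \emph{isomorphic} to a product of elliptic curves.

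We shall use Vojta's conjecture in the form \cite[Conjecture~2.3]{Vojta}. It is shown in \cite{Vojta} that this form follows from his earlier conjecture for points of bounded degree.

\begin{conjecture}[Vojta]
Let $V$ be a smooth projective variety over a number field $k$, with canonical divisor $K_V$. Let $\Delta$ be a normal crossings divisor and $\mathcal A$ a big divisor on $V$, and let $r\geq1$ and $\eps>0$. There are a proper closed subset $Z$ of $V$ and a constant $C$ such that
$$
h_{K_V+\Delta}(x)-\eps h_{\mathcal A}(x)\leq N^{(1)}(\Delta,x)+\delta(k(x))+C
$$
for all $x$ in $V(\Qbar)-Z$ with $[k(x):k]\leq r$. Here $N^{(1)}(\Delta,x)$ is the weight of the set of primes of $k(x)$ modulo which $x$ lies on $\Delta$, in a fixed integral model.
\end{conjecture}

\noindent
Proofs of Vojta's conjecture were announced this month by Alp\"oge \cite{Alpoge} and by OpenAI~\cite{OpenAI}. We have checked neither these proofs nor the exact form of their statements, so we keep the conjecture as a hypothesis.

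\begin{theorem}\label{main}
Assume Vojta's conjecture. For every $d\geq1$ there is a number $g(d)$ with the following property. If $K$ is a number field of degree at most $d$, and $X$ is a curve over $K$ whose jacobian is completely decomposable over $K$, then the genus of $X$ is at most~$g(d)$.
\end{theorem}

As in Theorems~3 and~4 of \cite{dSE}, the issue is which denominators are needed in a group algebra. Our curves need not have automorphisms, and the group will be a Galois group.

Let $L$ be a subfield of $\Qbar$. A \emph{family over $L$} is a finite non-empty set $F$ of elliptic curves over $L$, pairwise non-isogenous over $\Qbar$, all of whose endomorphisms are defined over~$L$. For $E$ in $F$ and $l$ prime, let $\calO_l(E)$ be the commutant of $\End(E)$ in $\End(T_lE)$. Thus $\calO_l(E)=\End(E)\otimes\ZZ_l$ if $E$ has complex multiplication (CM), and $\calO_l(E)=\End(T_lE)$ otherwise. We say that a positive integer $M$ \emph{separates $E$ in $F$ at $l$} if the image of
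$$
\ZZ_l[G_L]\longrightarrow \End(T_lE)\times\prod_{E'\in F-\{E\}}\End(T_lE')
$$
contains $M\calO_l(E)\times\{0\}$. If this holds for all $l$, we say that $M$ \emph{separates $E$ in~$F$}. If $M_1$ separates $E$ in a subfamily $F_1$ and $M_2$ separates $E$ in a subfamily $F_2$, then $M_1M_2$ separates $E$ in $F_1\cup F_2$.

Let $L_d$ be the compositum of all number fields of degree at most $12d$. It is Galois over~$\QQ$. As finite subgroups of $\GL_2(\ZZ)$ have order at most $12$, all homomorphisms between two elliptic curves over a field of degree at most $d$ are defined over~$L_d$.

\begin{theorem}\label{sep}
Assume Vojta's conjecture. Let $d\geq1$ and $\eps>0$. Let $F$ be a finite non-empty set of elliptic curves over a number field $K$ of degree at most $d$, pairwise non-isogenous over $\Qbar$, and view $F$ as a family over~$L_d$. Then some member of $F$ is separated in $F$ by an integer $M\leq C(d,\eps)\,(\#F)^\eps$.
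\end{theorem}

\begin{theorem}\label{genus}
There is an absolute constant $C$ with the following property. Let $F$ be a family over $L$, and $X$ a curve over $L$ whose jacobian is $L$-isogenous to a product of powers of members of~$F$. Let $D\geq1$ bound the absolute values of the discriminants of the rings $\End(E)$, for $E$ in~$F$. Suppose that every non-empty $F'\subset F$ has a member that is separated in $F'$ by an integer at most~$M$. Then the genus of $X$ is at most $C(DM)^9$.
\end{theorem}

\noindent
Theorem~\ref{genus} does not depend on any conjecture. Let us deduce Theorem~\ref{main}. Let $g\geq1$ be the genus of $X$, and let $F$ consist of one elliptic factor of $\jac(X)$ from each $\Qbar$-isogeny class that occurs. Only finitely many CM $j$-invariants have degree at most $d$, so $D$ is bounded in terms of~$d$. We apply Theorem~\ref{sep}, with $\eps=1/10$, to all non-empty subsets of $F$, and then Theorem~\ref{genus} with $L=L_d$. As $\#F\leq g$, we find that $g$ is at most $g^{9/10}$ times a constant depending only on $d$, which bounds~$g$.

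The proof of Theorem~\ref{sep} needs two lemmas. The first one treats pairs of curves. Vojta's conjecture with $\Delta=0$ implies the weak Bombieri--Lang conjecture, of which we use two consequences.
\begin{itemize}
\item[(A)] For an elliptic curve without CM over a number field $K$, the index of the image of $G_K$ in $\GL_2(\widehat\ZZ)$ is bounded in terms of $[K:\QQ]$. This is due to Turcas \cite[Corollary~1.6]{Turcas}.
\item[(B)] For $p>12g$, let $\mathcal A_g(p)$ be the moduli space of principally polarised abelian varieties of dimension $g$ with symplectic level $p$ structure. For number fields $K\supset\QQ(\zeta_p)$, the number $\#\mathcal A_g(p)(K)$ is bounded in terms of $g$, $p$ and $[K:\QQ]$. Indeed, all subvarieties of $\mathcal A_g(p)$ are of general type \cite[Theorem~1.4]{Brunebarbe}, so that \cite[Theorem~1.7]{AV}, completed by \cite{Abramovich}, applies; see \cite[Lemma~2.2]{Turcas}.
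\end{itemize}

\begin{lemma}\label{pair}
Assume Vojta's conjecture. There is an integer $B$, depending only on $d$, such that for $F$ as in Theorem~\ref{sep} with $\#F\leq2$, every member of $F$ is separated in $F$ by~$B$.
\end{lemma}

\begin{proof}
In this proof, ``bounded'' means bounded in terms of $d$.

We first bound congruences. Let $E$ and $E'$ be curves without CM over a field $K'$ of bounded degree, not isogenous over $\Qbar$. Let $n$ be a prime power, and $\phi\colon E[n]\to E'[n]$ an isomorphism of $G_{K'}$-modules. It raises the Weil pairing to some power $u\in(\ZZ/n\ZZ)^*$. Quaternions of norm $-u^{-1}$ give at least $n$ matrices $\gamma$ in $\GL_4(\ZZ/n\ZZ)$ with $\gamma^t\gamma=-u^{-1}$. For each of them the graph of $\gamma\otimes\phi$ is maximal isotropic in $(E^4\times E'^4)[n]$. So the quotient $A_\gamma$ of $E^4\times E'^4$ by this graph has a principal polarisation, which pulls back to $n$ times the product polarisation. The varieties $E^4$ and $E'^4$ embed in $A_\gamma$ as its isotypic components. A polarised isomorphism $A_\gamma\to A_{\gamma'}$ therefore induces elements $\alpha$, $\alpha'$ of ${\rm O}_4(\ZZ)$ with $\gamma'\alpha=\alpha'\gamma$. Hence the $A_\gamma$ lie in at least $n/384^2$ classes over~$\Qbar$. Choose $p\in\{97,101\}$ prime to~$n$. All $A_\gamma$ give points of $\mathcal A_8(p)$ over the single field $K'(E[p],E'[p])$. By (B), $n$ is bounded.

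Now let $E$ and $E'$ be curves over $K$, and put $T:=T_lE$, $T':=T_lE'$. Closed subgroups of $\GL_2(\ZZ_l)^2$ are topologically generated by an absolutely bounded number $r$ of elements. This follows from Dickson's list of the subgroups of $\GL_2(\FF_l)$, and from the fact that the congruence subgroup of level $l$ (level $4$ if $l=2$) has rank~$4$, see \cite[Ch.~5]{DDMS}. The group $\Gal(L_d/K)$ embeds in a product of copies of the symmetric group $S_{12d}$, and a subgroup with $r$ generators of such a product has bounded order. So the image of $G_{L_d}$ in $\Aut(T)\times\Aut(T')$ has bounded index in that of~$G_K$. It is therefore the image of $G_{K'}$, for some $K'$ of bounded degree depending on~$l$.

If $E$ has no CM, then by (A) the image in $\Aut(T)$ contains $\left(\begin{smallmatrix}1&i\\0&1\end{smallmatrix}\right)$ and its transpose, for some $i\geq1$ depending only on~$d$. With $\beta:=i^2$, the image of $\ZZ_l[G_{L_d}]$ in $\End(T)$ then contains $\beta\End(T)$.

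Suppose that $E$ and $E'$ have no CM and are not isogenous over~$\Qbar$. Let $I\subset\End(T)$ be the image of the annihilator of $T'$ in $\ZZ_l[G_{L_d}]$, and write $b:=v_l(\beta)$. Suppose that $I\subset l^k\End(T)$, with $k>2b$. Then $T/l^kT$ is a module over the image $R'$ of $\ZZ_l[G_{L_d}]$ in $\End(T')$. For $v$ in $T/l^kT$ and $e^*$ a linear form on $T'$, the map $x\mapsto(\beta x\otimes e^*)v$ from $T'$ to $T/l^kT$ is $R'$-linear. Letting $(x,e^*)$ run through dual bases and summing, we obtain~$\beta v$. So one of these maps has an image not contained in $l^{b+1}T/l^kT$. The inverse image $T''\subset T$ of that image is stable under $G_{K'}$, hence under $\beta\End(T)$, hence contains~$l^{2b}T$. It follows that $T'$ surjects on $T''/l^{k-2b}T''$. As $T''$ is the Tate module of a curve $K'$-isogenous to $E$, the first paragraph shows that $l^{k-2b}$ is bounded. Thus there is a largest $k\geq0$ with $I\subset l^k\End(T)$, and $l^k$ is bounded. For this $k$ we have $I\supset\beta^2l^k\End(T)$, which settles this case.

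Suppose that $E$ has no CM and that $E'$ has CM. The elements $xy-yx$ of the group algebra kill $T'$, and the ideal they generate shows that $\beta^4$ separates $E$ in $\{E,E'\}$.

It remains to treat a curve $E$ with CM. Up to $L_d$-isomorphism there are finitely many of these, and we fix a model of each over $\QQ(j(E))$. Choose a prime $q$ that splits in all their CM fields, and above which they all have good reduction. Let $\sigma\in G_{L_d}$ be the $(12d)!$-th power of a Frobenius element at~$q$. The reductions are ordinary, so for $l\neq q$ the element $\sigma$ acts on $T_lE$ as an algebraic integer $\pi_E$, independent of $l$, that generates the CM field of~$E$. Then $\ZZ[\pi_E]$ contains $\beta'\End(E)$ for a bounded integer $\beta'\geq1$. If $E'$ has CM and is not isogenous to $E$, the minimal polynomial of $\pi_{E'}$ does not vanish at $\pi_E$, and evaluating it at $\sigma$ gives what we want. If $E'$ has no CM, we subtract from $\beta^4$ an element that acts as $\beta^4$ on $T'$ and kills $T$, and see that $\beta'\beta^4$ separates $E$ in $\{E,E'\}$ at~$l$. A second choice of $q$ takes care of the remaining prime.
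\end{proof}

The second lemma is combinatorial. Roughly, it says that if few of the sets in a collection can hide in a common small set, then a short list of elements almost singles out one of them.

\begin{lemma}\label{comb}
Let $\theta>0$, and let $A$ be an integer with $\log A\geq576(1+1/\theta)$. Let $S(j)$, for $j$ in a set $F_0$ of $N\geq9$ indices, be finite subsets of a set with positive weights~$w$. Put $c(j):=w(S(j))$, suppose that $c_*:=\max c(j)$ is positive, and call $j$ \emph{large} if $c(j)\geq c_*/A$. Let numbers $n_0$, and $n_\q(j)\geq1$ for $\q\in S(j)$, be given such that:
\begin{itemize}
\item[(a)] for every finite set $P$ with $w(P)\leq Ac_*$, at most $n_0$ large $j$ satisfy $w(S(j)-P)<c(j)/144$;
\item[(b)] $\sum_{\q\in S(j)}w(\q)n_\q(j)\leq49c(j)$ for every large $j$.
\end{itemize}
Put $m:=\lceil\theta\log N\rceil$. Then there are $j$ in $F_0$ and $\q_1,\dots,\q_m$ in $S(j)$ such that $\prod_in_{\q_i}(j)\leq49^{8m}$, and such that $S(j')$ contains all the $\q_i$ for at most $4n_0$ indices~$j'$.
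\end{lemma}

\begin{proof}
Choose $j$ at random, with probability proportional to~$c(j)^m$. Then choose $\q_1,\dots,\q_m$ independently in $S(j)$, with probabilities proportional to~$w$. The probability that $j$ is not large is at most $NA^{-m}\leq1/N\leq1/9$. For $0\leq s\leq m$ put
$$
F_s:=\{j'\in F_0\mid \q_1,\dots,\q_s\in S(j')\},\qquad
\Phi_s:=\sum_{j'\in F_s}c(j')^{m-s}.
$$
Given $\q_1,\dots,\q_s$, the law of $j$ is $\nu_s(j')=c(j')^{m-s}/\Phi_s$ on~$F_s$. In particular $\nu_m$ is uniform on~$F_m$.

For $s<m$ let $\Phi_s(\q)$ be the sum of $c(j')^{m-s-1}$ over the $j'$ in $F_s$ with $\q\in S(j')$. Then $\Phi_{s+1}=\Phi_s(\q_{s+1})$, and $\sum_\q w(\q)\Phi_s(\q)=\Phi_s$. So the set
$$
P_s:=\{\q\mid\Phi_s(\q)\geq\Phi_s/(Ac_*)\}
$$
has weight at most~$Ac_*$. Consider $R_s:=\nu_{s+1}(j)/\nu_s(j)=\Phi_s/(c(j)\Phi_{s+1})$. If $\q_{s+1}\notin P_s$, then $R_s>A$. Given $\q_1,\dots,\q_{s+1}$, the expectation of $1/R_s$ is $\nu_s(F_{s+1})\leq1$. As $\log x\geq-1/x$ for $x>0$, we get
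$$
\EE(\log R_s)\geq\Pr(\q_{s+1}\notin P_s)\log A-1.
$$
On the other hand, $\sum_s\EE(\log R_s)\leq\EE(-\log\nu_0(j))\leq\log N\leq m/\theta$. Hence there is an $s<m$ with $\Pr(\q_{s+1}\notin P_s)\leq1/576$. For this $s$, the probability that $w(S(j)-P_s)\geq c(j)/144$ is at most~$1/4$.

By (a) it follows that, with probability at least $1-1/4-1/9>1/2$, the index $j$ lies in a set of at most $n_0$ elements that depends only on $\q_1,\dots,\q_s$. Since $\nu_m$ is uniform, this gives $\EE(\min(1,n_0/\#F_m))\geq1/2$, and so $\Pr(\#F_m\leq4n_0)\geq1/4$.

Given a large $j$, condition (b) and the concavity of the logarithm show that each $\log n_{\q_i}(j)$ has expectation at most $\log49$. By Markov's inequality, the probability that $\prod_in_{\q_i}(j)>49^{8m}$ is at most $1/8+1/9<1/4$. So some outcome has both properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sep}]
Let $B$ be as in Lemma~\ref{pair}, put $\theta:=\eps/\log(49^8B^3)$, and fix $A$ as in Lemma~\ref{comb}. Now ``bounded'' means bounded in terms of $d$ and~$\eps$. By Lemma~\ref{pair}, $B^{\#F}$ separates every member of $F$. So we may suppose that $\#F$ exceeds any given bounded number, and only the primes $l$ dividing $B$ need attention. The number of members of $F$ with CM is bounded.

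We start by extracting an inequality from Vojta's conjecture. Let $k$ be a field of degree at most $d$, let $j\in k-\{0,1728\}$, and let $E_j$ be a curve over $k$ with invariant~$j$. Let $S(j)$ be the set of primes of $k$, not dividing $6B$, at which no quadratic twist of $E_j$ has good reduction, and put $c(j):=w(S(j))$. Such a prime divides the denominator of $j$, or the numerator of $j$ or of $j-1728$. Therefore
\begin{equation}\label{easy}
c(j)\leq3h(j)+9.
\end{equation}
We claim that for every $t\geq1$ there are numbers $z(t)$ and $C(t)$, depending only on $t$ and $d$, such that any subset of $k-\{0,1728\}$ with at least $z(t)$ elements contains $j_1,\dots,j_t$, not necessarily distinct, with
\begin{equation}\label{vojta}
\sum_ih(j_i)\leq24\,w\Big(\bigcup_iS(j_i)\Big)+12\,\delta(k)+C(t).
\end{equation}
To see this, take $V=(\PP^1)^t$ over $\QQ$, and for $\Delta$ the locus where some coordinate is $0$, $1$ or~$\infty$. Take $\mathcal A=K_V+\Delta$, of type $(1,\dots,1)$, and the value $1/2$ for the $\eps$ of the conjecture. Given $j_1,\dots,j_t$ in $k-\{0,1728\}$, let $x=(\lambda_1,\dots,\lambda_t)$ consist of Legendre parameters for them, and let $S$ be the union of the~$S(j_i)$. The point $x$ is defined over $k':=k(E_{j_1}[2],\dots,E_{j_t}[2])$, a Galois extension of $k$ of degree dividing~$6^t$. At the primes outside $S$ that do not divide $6B$, this extension is unramified and the $\lambda_i$ and $1-\lambda_i$ are units. At the primes of $S$ it is tame. The sum $N^{(1)}(\Delta,x)+\delta$ does not decrease when it is computed over $k'$ instead of $\QQ(x)$, because the exponent of the different at a prime of ramification index $e$ is at least $e-1$. So this sum is at most $2w(S)+\delta(k)+O(1)$. As $h(j_i)\leq6h(\lambda_i)+O(1)$, we obtain (\ref{vojta}) for all $(j_1,\dots,j_t)$ outside a hypersurface that depends only on $t$ and~$d$. It suffices to take for $z(t)$ an integer larger than its degree.

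Next we choose $k$ so that the term $\delta(k)$ is harmless. Put $C_1:=3d^2$, $t_1:=5200\,C_1A$ and $n_1:=z(t_1)$. List the invariants of the members of $F$ without CM as $j^{(1)},j^{(2)},\dots$, in order of decreasing height. The fields $k_s:=\QQ(j^{(i)}\mid i>sn_1)$, for $0\leq s\leq d$, form a decreasing chain in~$K$. So $k_s=k_{s+1}$ for some $s<d$. We let $k$ be this field, and put $H:=h(j^{((s+1)n_1)})$. By Northcott's theorem we may suppose that $H$ exceeds any given bounded number. The field $k$ is generated by at most $d$ numbers of height at most~$H$. A number $\alpha$ of degree $e$ satisfies $\delta(\QQ(\alpha))\leq(2e-2)h(\alpha)+\log e$ by \cite{Mahler}, and $\delta$ is subadditive in composita. Hence
$$
\delta(k)\leq C_1H.
$$
Among the $j^{(i)}$ with $i>sn_1$, which all lie in $k$, call $j$ \emph{abnormal} if $h(j)\geq H/(200A)$ and $h(j)>48c(j)$. If there were $n_1$ abnormal ones, then (\ref{vojta}) would give
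$$
13C_1H=\frac{t_1H}{400A}\leq\frac12\sum_ih(j_i)\leq12C_1H+C(t_1),
$$
which is false for $H$ large. Let $F_0$ be the set of the $j^{(i)}$ with $i>sn_1$ that are not abnormal. It omits a bounded number of members of~$F$. It contains one of the $n_1$ numbers $j^{(i)}$ with $sn_1<i\leq(s+1)n_1$. So $c_*:=\max_{F_0}c(j)$ satisfies $c_*\geq H/48$, and $\delta(k)\leq48C_1c_*$.

We check the hypotheses of Lemma~\ref{comb}, with $n_\q(j):=\max(1,-v_\q(j))$. If $j\in F_0$ is large, then $h(j)\geq H/(144A)-3\geq H/(200A)$ by~(\ref{easy}). As $j$ is not abnormal, $h(j)\leq48c(j)$. The sum in (b) is at most $c(j)+h(j)$, so (b) holds. For (a), put $t_2:=6A(24A+576C_1+1)$ and $n_0:=z(t_2)$. If (a) failed for some $P$, then (\ref{easy}) and (\ref{vojta}) would give large $j_1,\dots,j_{t_2}$ with
$$
\sum_i\Big(\frac{c(j_i)}3-3\Big)\leq24Ac_*+\sum_i\frac{c(j_i)}6+576C_1c_*+C(t_2).
$$
Since $c(j_i)\geq c_*/A$, this implies $c_*\leq3t_2+C(t_2)$, which is false for $H$ large.

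Let $j$ and $\q_1,\dots,\q_m$ be given by Lemma~\ref{comb}. The member of $F$ with invariant $j'\in F_0$ is isomorphic to $E_{j'}$ over $L_d$, so we may replace it by $E_{j'}$. Then the group $G_k$, in which $G_{L_d}$ is normal, acts on its Tate modules. Fix a prime $l$ dividing $B$, and put $T:=T_lE_j$.

Let $\q$ be one of the $\q_i$. An inertia group at $\q$ contains an element $\sigma$ whose action on $T$ is not scalar modulo~$l\,n_\q(j)$. Indeed, if $v_\q(j)<0$, Tate's uniformisation gives an element acting as $\pm\left(\begin{smallmatrix}1&n_\q(j)\\0&1\end{smallmatrix}\right)$. If $v_\q(j)\geq0$, some element acts with order $3$, $4$ or~$6$ and determinant~$1$. It generates the maximal order of a quadratic $\QQ_l$-algebra, so it is not scalar modulo~$l$. On the other hand, $\sigma$ acts as $\pm1$ on $T_lE_{j'}$ for every $j'\in F_0$ with $\q\notin S(j')$. So all these modules are killed by the two-sided ideal $I_\q$ of $\ZZ_l[G_{L_d}]$ generated by the elements
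$$
\sigma x\sigma^{-1}-x,\qquad x\in\ZZ_l[G_{L_d}].
$$
By Lemma~\ref{pair}, the image of $x$ in $\End(T)$ can be any element of $B\End(T)$. So one of these generators has an image that is not divisible by $l\,Bn_\q(j)$. Multiplying on both sides by $B\End(T)$, we see that the image of $I_\q$ contains $B^3n_\q(j)\End(T)$.

The product $I_{\q_1}\cdots I_{\q_m}$ kills the $l$-adic Tate modules of all members of $F$, with at most $n_2$ exceptions, where $n_2$ is bounded. Each exception other than $E_j$ is removed by Lemma~\ref{pair}, at the cost of a factor~$B$. Thus $E_j$ is separated in $F$ by
$$
B^{n_2+3m}\prod_in_{\q_i}(j)\leq B^{n_2}(49^8B^3)^{1+\theta\log\#F}=49^8B^{n_2+3}(\#F)^\eps.
$$
\end{proof}

\begin{rem}
Lemma~\ref{pair} amounts to Serre's uniformity together with the Frey--Mazur conjecture. The count of points in its proof follows Turcas's argument for non-split Cartan subgroups \cite{Turcas}, with the gluing of Frey and Kani and the quaternions of Zarhin's trick. Theorem~\ref{sep} is not a formal consequence of such statements about pairs. For example, any two of the $N$ characters of an elementary abelian $2$-group are separated by the integer $2$, whereas each primitive idempotent has denominator~$N$. A bound of that size would be useless in Theorem~\ref{genus}. This is why we need Vojta's inequality in arbitrarily large dimension. The device used in Lemma~\ref{comb}, conditioning until little information is gained, is familiar from the ``pinning'' and ``correlation rounding'' arguments of Montanari and of Raghavendra and Tan.
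\end{rem}

We turn to Theorem~\ref{genus}. From here on no conjecture is used. A projector with small denominator does not by itself give a map of small degree to an elliptic curve $E$, because $E$ may occur in the jacobian with large multiplicity. The next result deals with this, uniformly in~$E$. For $X$ a complex curve with jacobian $J$, we view an element $f$ of $\Hom(J,E)$ as a map from $X$ to $E$, up to translation. Its degree is a positive definite quadratic form, and we write $\ld\cdot,\cdot\rd$ for the scalar product with $\ld f,f\rd=\deg f$.

\begin{theorem}\label{short}
There is an absolute constant $C_0$ with the following property. Let $X$ be a complex curve with jacobian $J$, let $E$ be a complex elliptic curve, and let $\Lambda$ be a subgroup of rank $n\geq1$ of $\Hom(J,E)$. Then the dual lattice $\Lambda^*\subset\Lambda\otimes\RR$ contains an element $\phi\neq0$ with $\ld\phi,\phi\rd\leq\exp(C_0\sqrt{\log2n})$.
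\end{theorem}

\begin{proof}
Let $\mu$ be the length of a shortest non-zero vector of~$\Lambda^*$. We may suppose that $\mu$ exceeds a large absolute constant. Write $E=\CC/(\ZZ+\tau\ZZ)$ with $y:=\im\tau\geq1/2$, and put $V:=\Lambda\otimes\RR$. Let $\omega$ be the holomorphic form on $X$, with values in $V\otimes\CC$, such that $\ld\omega,f\rd=f^*dz$ for $f$ in~$\Lambda$. Its periods lie in $\Lambda^*+\tau\Lambda^*$. Put
$$
\alpha:=\im\omega/\sqrt y,\qquad a:=\mu/\sqrt y,\qquad b:=\mu\sqrt y.
$$
The $V$-valued form $\alpha$ is the differential of a harmonic map $u\colon X\to V/\sqrt y\Lambda^*$, and the shortest non-zero vectors of $\sqrt y\Lambda^*$ have length~$b$. Fix a conformal metric on $X$. We note two properties.
\begin{itemize}
\item[(i)] If $\alpha$ has period zero along a loop, then the period of $*\alpha=-\re\omega/\sqrt y$ along that loop is zero or has length at least~$a$.
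\item[(ii)] The orthogonal projection $\alpha_W$ of $\alpha$ to a subspace $W$ of $V$ satisfies $\int_X|\alpha_W|^2=\dim W$. Indeed, $\int_X|\ld\alpha,f\rd|^2=\deg f=\ld f,f\rd$ for $f$ in $\Lambda$, and hence for $f$ in~$V$.
\end{itemize}
For $x$ in $X$ and $0<r\leq b/2$, let $U(x,r)$ be the inverse image under $u$ of the open ball of radius $r$ around $u(x)$, and put $\calE(x,r):=\int_{U(x,r)}|\alpha|^2$. Then $0<\calE(x,r)\leq n$. On $U(x,b/2)$ the map $u-u(x)$ lifts to a harmonic map $\tilde u$ to the ball of radius $b/2$ around $0$ in $V$. We put $\rho:=|\tilde u|$, so that $|d\rho|\leq|\alpha|$.

We first show that
\begin{equation}\label{lower}
\calE(x,r)\geq r\min(a,r)/16\qquad\text{for }0<r<b/2.
\end{equation}
Almost every $r$ is a regular value of $\rho$. For such an $r$ the boundary of $U(x,r)$ is a finite union of circles. Let $\ell$ be the integral of $|\alpha|$ over this boundary. By the coarea formula, $\partial_r\calE\geq\ell$. By Stokes's formula, $\calE(x,r)$ is the integral of $\ld\tilde u,*\alpha\rd$ over the boundary. If $\ell<a$, then (i) shows that $*\alpha$ has period zero on each circle. We may then subtract from $\tilde u$, on each circle, its value at one point, and we find that $\calE(x,r)\leq\ell^2$. So in all cases $\partial_r\calE\geq\min(a,\sqrt\calE)$. Now $\calE$ is non-decreasing in~$r$. If $\calE(x,r/2)\geq a^2$, integration from $r/2$ to $r$ gives $\calE(x,r)\geq ar/2$. If not, integration from $0$ to $r/2$ gives $\calE(x,r/2)\geq r^2/16$. This proves~(\ref{lower}).

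Next we show that $\calE$ grows fast. Put $s:=b/\sqrt\mu$. By (\ref{lower}) we have $\calE(x',s)\geq\mu/32$ for all $x'$ in~$X$. Let $r$ satisfy $b\mu^{-1/4}\leq r$ and $3r<b/4$. Choose a maximal set of points $x_1,\dots,x_e$ in $U(x,2r)$ whose images under $\tilde u$ are at mutual distances at least~$2s$. The sets $U(x_i,s)$ are disjoint and contained in $U(x,3r)$, so $e\leq32\,\calE(x,3r)/\mu$. Let $W$ be the span of the $\tilde u(x_i)$, and let $u'$ be the projection of $\tilde u$ to~$W^\perp$. Then $u'$ is harmonic, and $|u'|\leq2s$ on $U(x,2r)$. Let $\chi$ be the function $\min(1,2-\rho/r)$ on $U(x,2r)$, extended by zero. Integration by parts and the Cauchy--Schwarz inequality give
$$
\int\chi^2|du'|^2\leq4\int|d\chi|^2|u'|^2\leq\frac{16s^2}{r^2}\,\calE(x,2r).
$$
By (ii), the component of $\alpha$ in $W$ contributes at most $e$ to $\calE(x,r)$. Therefore
$$
\calE(x,r)\leq\Big(\frac{32}\mu+\frac{16s^2}{r^2}\Big)\calE(x,3r)\leq\frac{48}{\sqrt\mu}\,\calE(x,3r).
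$$
Let $i$ be the largest integer with $3^i<\mu^{1/4}/4$. Starting from $\calE(x,b\mu^{-1/4})\geq\mu/32\geq1$ and applying the last inequality $i$ times, we obtain $n\geq(\sqrt\mu/48)^i$. Hence $(\log\mu)^2$ is at most an absolute constant times~$\log n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{genus}]
We may suppose that the genus $g$ of $X$ is at least~$2$. We work over $\Qbar$, and note that all homomorphisms between $J:=\jac(X)$ and the members of $F$ are defined over~$L$. Put $Q:=(DM)^2\exp(C_0\sqrt{\log4g})$. We shall prove two assertions.
\begin{itemize}
\item[(1)] There is a non-constant map of degree at most $Q$ from $X$ to an elliptic curve.
\item[(2)] If $\pi\colon X\to Y$ is a map of degree $\nu\geq2$ to a curve, there is a map of degree at most $\nu^2Q$ from $X$ to an elliptic curve that does not factor through~$\pi$.
\end{itemize}
For (2), let $P$ be the identity component of the kernel of $\pi_*$ on $J$. It is non-zero because $g\geq2$. The symmetric endomorphism $\eta:=\nu-\pi^*\pi_*$ of $J$ has image $P$, and acts on $P$ as~$\nu$. For (1), put $P:=J$ and $\eta:=\nu:=1$.

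Let $F'$ be the set of members of $F$ that are isogeny factors of $P$. Choose $E$ in $F'$ that is separated in $F'$ by an integer $M'\leq M$. Let $D'\leq D$ be the absolute value of the discriminant of $\End(E)$, which is $1$ if $E$ has no CM. For $f\colon J\to E$ let $f^\dagger\colon E\to J$ be its dual, so that $2\ld f,f'\rd$ is the trace of $ff'^\dagger$ on~$T_lE$. Let $\Lambda$ be the group of $f$ with $f^\dagger(E)\subset P$. It is a non-zero saturated subgroup of $\Hom(J,E)$, of rank at most $2g$, and $f\eta=\nu f$ for $f$ in~$\Lambda$. We claim that
\begin{equation}\label{dual}
D'M'\nu\,\Lambda^*\subset\Lambda.
\end{equation}

Let $\phi$ be in $\Lambda^*\subset\Lambda\otimes\QQ$, let $l$ be a prime, and let $\psi\colon T_lE\to T_lJ$ be any $\ZZ_l$-linear map. Let $(r_i)$ be a basis of $\calO_l(E)$, and $(s_i)$ the dual basis for the trace on~$T_lE$. The $D's_i$ lie in $\calO_l(E)$. We have $\sum xr_i\otimes s_i=\sum r_i\otimes s_ix$ for $x$ in $\calO_l(E)$, and $\kappa:=\sum s_ir_i$ equals $1$ if $E$ has CM and $2$ otherwise. Choose $\tilde r_i$ in $\ZZ_l[G_L]$ acting as $M'r_i$ on $T_lE$, and as zero on the Tate modules of the other members of~$F'$. Consider
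$$
\iota:=\sum_i\tilde r_i\circ\eta\circ\psi\circ(D's_i)\colon\ T_lE\longrightarrow T_lP.
$$
This map takes its values in the part of $T_lP\otimes\QQ$ that belongs to $E$, which is a sum of copies of $T_lE\otimes\QQ$, and it commutes with~$\calO_l(E)$. By the double centraliser theorem it lies in $\Hom(E,P)\otimes\QQ_l$. Being integral, it lies in $\Hom(E,P)\otimes\ZZ_l$. So $\tr(\phi\iota)$ is in~$2\ZZ_l$. But
$$
\tr(\phi\iota)=D'M'\sum_i\tr(r_i\,\phi\eta\psi\,s_i)=\kappa D'M'\nu\tr(\phi\psi).
$$
Thus $D'M'\nu\tr(\phi\psi)$ is in $\ZZ_l$ for all $\psi$, which means that $D'M'\nu\phi$ maps $T_lJ$ into~$T_lE$. As this holds for all $l$, we have proved~(\ref{dual}).

By Theorem~\ref{short} and (\ref{dual}), there is an $f\neq0$ in $\Lambda$ of degree at most~$\nu^2Q$. In case (2) it does not factor through $\pi$, since otherwise $f^\dagger(E)$ would lie in the finite group $P\cap\pi^*\jac(Y)$. This proves (1) and~(2).

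Let $X\to Y_0$ be a map as in (1), of degree $\nu_0\leq Q$. Given $X\to Y_i$ of degree $\nu_i$ with $2\leq\nu_i\leq Q$, take a map $X\to E$ as in (2), of degree at most $Q^3$. Let $Y_{i+1}$ be the normalisation of the image of $X$ in $Y_i\times E$. The degree $\nu_{i+1}$ of $X\to Y_{i+1}$ is at most $\nu_i/2$, so the process ends with $Y_i=X$. Let $g_i$ be the genus of~$Y_i$. The curve $Y_{i+1}$ has degree $\nu_i/\nu_{i+1}$ over $Y_i$, and degree at most $Q^3$ over~$E$. By the Castelnuovo--Severi inequality \cite[Theorem~3.11.3]{Stichtenoth},
$$
\nu_{i+1}g_{i+1}\leq\nu_ig_i+\nu_iQ^3.
$$
Summing over $i$, we get $g\leq Q+2Q^4\leq3(DM)^8\exp(4C_0\sqrt{\log4g})$. The exponential is at most an absolute constant times $g^{1/9}$, and the theorem follows.
\end{proof}

\begin{rem}
Theorem~\ref{short} is related to the theorem of Buser and Sarnak \cite{BS} that a jacobian has a short period. A short period does not suffice here, because $E$ itself has one when $\im\tau$ is large. In our proof the two scales $a$ and $b$ enter through their product, which is independent of~$\tau$. The growth estimate uses an idea of Colding and Minicozzi \cite{CM}, also used by Kleiner \cite{Kleiner}: harmonic functions that are small at the points of a fine net have small energy on a smaller ball.
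\end{rem}

\begin{rem}
By specialisation, Theorem~\ref{main} holds with the same bound over every extension of degree at most $d$ of a field $\QQ(x_1,\dots,x_r)$. We do not compute $g(d)$, and we do not settle the question of Ekedahl and Serre over~$\CC$. What we obtain for it, under Vojta's conjecture, is the following: in any sequence of examples over $\Qbar$ with genus tending to infinity, the least degree of a field over which the curve and its decomposition are defined tends to infinity as well.
\end{rem}

\begin{thebibliography}{99}
\bibitem{Abramovich} D.~Abramovich, A high fibered power of a family of varieties of general type dominates a variety of general type, \emph{Invent. Math.} 128 (1997).
\bibitem{AV} D.~Abramovich and J.~F.~Voloch, Lang's conjectures, fibered powers, and uniformity, \emph{New York J. Math.} 2 (1996).
\bibitem{Alpoge} L.~Alp\"oge, announcement of a proof of Vojta's conjecture, 7 December 2026; see \cite[\S1.4]{Turcas}.
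\bibitem{Brunebarbe} Y.~Brunebarbe, A strong hyperbolicity property of locally symmetric varieties, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 53 (2020).
\bibitem{BS} P.~Buser and P.~Sarnak, On the period matrix of a Riemann surface of large genus, \emph{Invent. Math.} 117 (1994).
\bibitem{Chen} I.~Chen, The Jacobians of non-split Cartan modular curves, \emph{Proc. London Math. Soc.} 77 (1998).
\bibitem{CLZ} K.~Chen, X.~Lu and K.~Zuo, On a question of Ekedahl and Serre, arXiv:1703.10377.
\bibitem{CM} T.~Colding and W.~Minicozzi, Harmonic functions on manifolds, \emph{Ann. of Math.} 146 (1997).
\bibitem{DDMS} J.~Dixon, M.~du Sautoy, A.~Mann and D.~Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge University Press, 1999.
\bibitem{ES} T.~Ekedahl and J.-P.~Serre, Exemples de courbes alg\'ebriques \`a jacobienne compl\`etement d\'ecomposable, \emph{C. R. Acad. Sci. Paris} 317 (1993).
\bibitem{EHR} N.~Elkies, E.~Howe and C.~Ritzenthaler, Genus bounds for curves with fixed Frobenius eigenvalues, arXiv:1006.0822.
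\bibitem{KR} E.~Kani and M.~Rosen, Idempotent relations and factors of Jacobians, \emph{Math. Ann.} 284 (1989).
\bibitem{Kleiner} B.~Kleiner, A new proof of Gromov's theorem on groups of polynomial growth, \emph{J. Amer. Math. Soc.} 23 (2010).
\bibitem{Mahler} K.~Mahler, An inequality for the discriminant of a polynomial, \emph{Michigan Math. J.} 11 (1964).
\bibitem{OpenAI} OpenAI, Vojta's conjecture and strong Bombieri--Lang, preprint, 11 December 2026.
\bibitem{Park} S.~Park, Decomposability and Mordell--Weil ranks of Jacobians using Picard numbers, arXiv:1712.04905.
\bibitem{PR} J.~Paulhus and A.~Rojas, Completely decomposable Jacobian varieties in new genera, arXiv:1603.00331.
\bibitem{PS} J.~Paulhus and A.~Sutherland, Completely decomposable modular Jacobians, arXiv:2502.16007.
\bibitem{Serre} J.-P.~Serre, R\'epartition asymptotique des valeurs propres de l'op\'erateur de Hecke $T_p$, \emph{J. Amer. Math. Soc.} 10 (1997).
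\bibitem{dSE} B.~de Smit and B.~Edixhoven, Sur un r\'esultat d'Imin Chen, \emph{Math. Res. Lett.} 7 (2000).
\bibitem{Stichtenoth} H.~Stichtenoth, \emph{Algebraic function fields and codes}, 2nd ed., Springer, 2009.
\bibitem{Turcas} G.~Turcas, On Serre's uniformity question and the Bombieri--Lang conjecture, arXiv:2612.13015.
\bibitem{Vojta} P.~Vojta, A more general $abc$ conjecture, \emph{Internat. Math. Res. Notices} 1998, no.~21.
\end{thebibliography}

\end{document}
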